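\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\RPP}{\mathbb{RP}^2}
\newcommand{\CPP}{\mathbb{CP}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Curves whose ovals meet a line]{Rigid isotopy classification of real plane curves whose ovals meet a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify up to rigid isotopy, in every degree, the non-singular curves in $\RPP$ all of whose ovals meet a common line. The real scheme is a complete invariant of such curves. In particular, a curve with at most two empty ovals is determined up to rigid isotopy by its degree and its real scheme. This fails for three empty ovals: a pseudoline with three unnested ovals carries unboundedly many rigid isotopy classes as the degree grows.

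The main step is a classification of the affine curves of degree $d$ with $d$ distinct real asymptotic directions and no ovals. Their classes correspond to non-crossing matchings of the $2d$ ends.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Hilbert's 16th problem concerns the \emph{real schemes} of non-singular plane curves of degree $d$, that is, the isotopy types of their real point sets in $\RPP$. Rokhlin \cite{Rok} emphasized a finer question. The discriminant cuts the space of real curves of degree $d$ into chambers, two curves of one chamber are called \emph{rigidly isotopic}, and one asks which invariants determine the chamber.

The answer is classical for $d\le4$. It is due to Kharlamov \cite{Kha} for $d=5$ and to Nikulin \cite{Nik} for $d=6$. Rational nodal quintics were classified up to isotopy in \cite{IMR}, and up to rigid isotopy by Jaramillo Puentes \cite{JP}, whose paper is our starting point. In degree $7$ the problem is open, and examples of Marin and Fiedler show that even complex orientations do not determine the chamber (see \cite{DK}). In arbitrary degree we know of two published cases: the empty curves, which form a convex set, and the curves with a nest of maximal depth, treated by Nuij \cite{Nuij}.

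\vskip10pt

Our main result, Theorem \ref{thm:main}, holds in every degree. \emph{If some real line meets all the ovals of a non-singular curve, then the curve is rigidly isotopic to a perturbed union of disjoint conics, together with a line when the degree is odd. Two such curves of the same degree are rigidly isotopic if and only if they are isotopic.} The hypothesis is automatic for curves with at most two empty ovals, whatever the depth of their nests. The bound two is sharp. By Theorem \ref{thm:three}, the curves of degree at most $D$ formed by a pseudoline and three unnested ovals fill at least $cD^{2.43}$ chambers, for some $c>0$.

\vskip10pt

In Section \ref{s1} we prove that, as long as no oval collapses, the closure of a chamber can be traversed in every adjoint direction, at reduced curves with arbitrary singularities. The exceptional cases in the proof are the codimension one degenerations of Diaz and Harris \cite{DH}.

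In Section \ref{s2} we use this freedom to split off a line inside a given chamber. The degeneration is that of Caporaso and Harris \cite{CH}. Degenerations to lines also appear in the complex and symplectic isotopy problems \cite{She,LLS}, where the discriminant does not form walls.

In Section \ref{s3} we classify the affine curves with real asymptotic directions and no ovals. They can be seen as smoothings of an ordinary $d$-fold point. For simple and parabolic singularities, all chambers were listed by Vassiliev \cite{Vas}.

Section \ref{s4} contains the classification in $\RPP$ and the curves with three ovals. These combine Marin's lock, based on B\'ezout's theorem, with a count of geodesics due to Magee \cite{Mag}.

\section{Adjoint forms and chambers}\label{s1}

\subsection{Basic definitions}

Let $V_d$ be the space of real forms of degree $d$ in $x,y,z$, and let $L=\{z=0\}$. We use the same letter for a form and its curve. Local computations are made in the chart $y=1$. A form is \emph{regular} if it has no real singular point. Singular regular forms have codimension at least $2$, so rigid isotopy classes are the components of the space of regular forms up to scalars.

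Let $f\in V_d$ be reduced. On its normalization let $\omega$ be the canonical bundle and $H$ the class of a line. A form $a$ of degree $d-3+m$ defines a meromorphic section $\sigma_a=a\,dx/f_z$ of $\omega(mH)$. It is \emph{adjoint} if $\sigma_a$ is holomorphic. For $m\ge1$ every holomorphic section arises in this way, and the local adjoint conditions are independent \cite[Appendix A]{ACGH}. We write
\[A(f)\subset V_d,\qquad B(f)\subset V_{d-1}\]
for the spaces of real adjoint forms. By Castelnuovo--Mumford regularity, $A(f)$ is spanned by $V_1\cdot B(f)$. The Riemann--Roch theorem gives:
\begin{itemize}
\item[(RR)] on a component of degree $e$, a section of $\omega(mH)$ can be prescribed arbitrarily along any effective divisor of degree less than $me$.
\end{itemize}

\subsection{Limits of adjoint forms}\label{ss:lim}

Let $f_n$ be reduced forms tending to a form $f_0$ with $f_0(0,0,1)\ne0$. Mark a fixed number of points on their normalizations. Along a subsequence the normalizations converge, component by component, to stable maps \cite{FP}. Let $\nu\colon E\to\CPP$ be the union of these maps. Its image cycle is $f_0$.

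No connected component of $E$ is contracted, so $H^1(\omega_E(mH))=0$ for $m\ge1$. Hence $\omega_E(mH)$ has sections with simple poles and arbitrary residues at the marked points. Every such section is a limit of sections of the same kind on the normalizations, with any prescribed convergent residues. The existence statement also holds on each subcurve without contracted connected components. Sections of the twisted dualizing sheaf of a subcurve extend by zero to $E$.

For an adjoint $\eta$ of degree $d-1$, Lagrange interpolation gives
\begin{equation}\label{eq:lag}
\frac{\eta(x,z)}{f(x,z)}=\sum_{x(P)=x}\frac{(\sigma_\eta/dx)(P)}{z-z(P)} .
\end{equation}
So if the sections converge, the adjoints $\eta_n$ converge too. Their limit satisfies \eqref{eq:lag} for $f_0$, the sum being taken over the non-contracted components of $E$. Real adjoints are obtained by taking real parts.

\begin{lm}\label{lm:lsc}
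On the set of reduced forms, $A$ and $B$ are lower semicontinuous: if $f_n\to f_0$, every element of $B(f_0)$ is a limit of elements of $B(f_n)$, and likewise for $A$.
\end{lm}
\begin{proof}
Extend by zero to $E$ a section given on the normalization of $f_0$.
\end{proof}

\begin{lm}\label{lm:lift}
Assume that $f_n$ meets $M=\{x=0\}$ transversally at $z_1,\dots,z_d$. Attach to these points bounded numbers $\rho_i$, compatibly with conjugation. There are bounded $\eta_n\in B(f_n)$ such that the variation $z\eta_n$ of $f_n$ moves each $z_i$ with velocity $\rho_iz_i$.

Suppose moreover that $f_0=z^jg$ with $g(0,1,0)\neq0$, that $\rho_i=0$ unless $z_i\to0$, and that $\sum\rho_i=0$. Then one can take $\eta_n\to0$.
\end{lm}
\begin{proof}
Mark the points $z_i$. Choose a section $\varphi$ of $\omega_E(H)$ with residues $-\lim\rho_i$, and approximate it by sections $\varphi_n$ with residues $-\rho_i$. The adjoints $\eta_n$ corresponding to $x\varphi_n$ converge, and $\eta_n/f_n=-\sum\rho_i/(z-z_i)$ on $M$.

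In the second case choose $\varphi$ supported on the non-contracted connected components of $\nu^{-1}(L)$. By \eqref{eq:lag}, $\lim\eta_n=cf_0/z$ with $c$ constant. Restriction to $M$ gives $c=0$.
\end{proof}

\subsection{Movable sets}

The \emph{tangent cone} $T_fY$ of a set $Y$ consists of the limits of $\lambda_n(f_n-f)$ with $\lambda_n>0$, $f_n\in Y$ and $f_n\to f$. We use two standard theorems \cite{AC}. By Michael's theorem, a lower semicontinuous family of non-empty closed convex sets has a continuous selection through any given value. By Nagumo's theorem, a continuous vector field $v(f)\in T_fY$ on a locally closed set $Y$ has a trajectory in $Y$ starting at any given point.

\begin{df}
A locally closed set $Y\subset V_d$ of reduced forms is \emph{movable} if $zB(f)\subset T_fY$ for all $f\in Y$, and each fiber $Y_r=\{f\in Y: f|_L=r\}$ is closed among reduced forms.
\end{df}

By Lemma \ref{lm:lsc} and the two theorems, $zB(f)$ is then tangent to the fiber through $f$. If $f$ is transversal to $M$, then $B(f)$ restricts onto the forms on $M$, by (RR). So the same theorems integrate the variations of Lemma \ref{lm:lift}. Within a fiber, we can move the points $z_i$ along prescribed paths, at the cost given by that lemma, as long as they stay distinct.

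\begin{lm}\label{lm:red}
Let $Y$ be movable and let $f_0\in\overline Y$ not be divisible by $z^2$. Arbitrarily near $f_0$, the set $\overline Y$ contains reduced forms with the same restriction to $L$.
\end{lm}
\begin{proof}
Take $f_n\in Y$ tending to $f_0$, and choose the coordinates so that $M$ is generic. If $z$ divides $f_0$, leave fixed the unique $z_i$ tending to $0$. Give each other $z_i$ the constant velocity $a_i+\sqrt{-1}\,b_i$. Here $a_i$ is the rank of $\operatorname{Re}z_i$ among the distinct real parts, and $b_i$ is the signed rank of $\operatorname{Im}z_i$. After a small time $\tau$ these points are at least $\tau$ apart, and the form has moved by $O(\tau)$, uniformly in $n$. Any limit of the new forms has simple roots on $M$.
\end{proof}

\subsection{Equisingular families}

A smooth semialgebraic family $S$ of reduced forms is \emph{equisingular} if the branches at the singular points and at the points of $L$ have smoothly varying parametrizations, with constant multiplicities and constant orders of contact with each other and with $L$. Every semialgebraic set $Y$ of reduced forms not divisible by $z$ is a finite union of such families. We call a point of $Y$ \emph{general} if $Y$ is an equisingular family near it. General points are dense.

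\begin{lm}\label{lm:eq}
Let $f$ belong to an equisingular family $S$.
\begin{enumerate}
\item Either $T_fS\cap A(f)$ has codimension at least $2$ in $A(f)$, or $f$ has only nodes and at most one further singular point, of type $A_2$, $A_3$ or $D_4$. In the latter case $V_d$ is a versal deformation of these singularities.
\item If $zB(f)\subset T_fS$, then $f$ has only nodes outside $L$, its branches at points of $L$ are smooth, and two such branches transversal to $L$ are never tangent.
\end{enumerate}
\end{lm}
\begin{proof}
Let $a\in T_fS$ move a singular point with velocity $v$. Let $\nu(s)$ be a branch of multiplicity $e$ at this point, centered at $P$. Then $\dot\nu=v+O(s^e)$, and
\begin{equation}\label{eq:vel}
\sigma_a=\dot\nu\wedge d\nu=v\wedge d\nu+O(s^{2e-1})\,ds .
\end{equation}
So every point other than a node imposes a linear condition on the values of $\sigma_a$ at one, two or three of its preimages. It comes from a singular branch, two tangent branches, or three branches.

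Unless the type is $A_2$, $A_3$ or $D_4$, there are two independent conditions on the restriction of $\sigma_a$ to a divisor $D$:
\begin{itemize}
\item for a branch with $e\ge3$, take $D=2P$;
\item for a single branch $(s^2,O(s^4))$, take $D=3P$;
\item for a branch with $e=2$ and another branch, take $D=3P+P'$;
\item for four smooth branches, take their four centers;
\item for two smooth branches with contact at least $3$, take $D=2P_1+2P_2$;
\item for two tangent smooth branches and a third, take $D=2P_1+2P_2+P_3$.
\end{itemize}
The first four cases follow from \eqref{eq:vel}. In the last two, write the tangent branches as graphs over a coordinate $x$, with difference $\delta(x)$. The difference of the two expansions of $\sigma_a$ is $(v_x\delta'(x)+O(x^2))\,dx$, which gives the second condition.

By (RR), the two conditions remain independent on $A(f)$. So do two conditions coming from different non-nodal points. For $A_2$, $A_3$ and $D_4$, the single condition cuts out the Tjurina ideal in the adjoint ideal. It is non-trivial on $A(f)$, which gives versality. This proves (1).

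In (2), the section $\sigma_a/z$ of $\omega(2H)$ is arbitrary. By (RR) it satisfies no relation among its values at the preimages of one point. So there are only nodes outside $L$. On a branch having contact $w$ with $L$,
\begin{equation}\label{eq:velL}
\sigma_a/z=v_x\,dz/z+O(s^{e-1})\,ds .
\end{equation}
Thus $v=0$, and then $e=1$. Finally, two tangent branches transversal to $L$ would force a relation between two values of $\sigma_a/z$.
\end{proof}

\subsection{Tangent cones of chambers}

\begin{lm}\label{lm:ade}
In the miniversal deformation of a real point $A_2$, $A_3$ or $D_4$, the tangent cone of a chamber without ovals contains the image of the adjoint ideal. For $D_4$ with one real branch there is exactly one chamber without ovals.
\end{lm}
\begin{proof}
The deformations are
\[z^2=x^3+ux+c,\qquad \pm z^2=x^4+ux^2+bx+c,\qquad zx^2+tx+c+bz+uz^2\pm z^3=0 .\]
The adjoint ideal maps onto the $u$-axis. The families are weighted homogeneous and $u$ has the lowest weight. So it suffices to find both signs of $u$ in the chamber.

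In the first two cases the right-hand side has a non-real root, since there is no oval. Moving the roots, we can give the sum of their squares either sign.

In the third case we may assume $t\neq0$. The curve is regular exactly when $t^2-4z(c+bz+uz^2\pm z^3)$ has no multiple real root. Four real roots of the same sign give an oval. Otherwise we can move the roots, avoiding $0$, and give their sum either sign. For the sign $+$, there is no oval exactly when there is one real root on each side of $0$. This defines a connected set for each sign of $t$, and both sets lie in the chamber of $zx^2+z^3+1$.
\end{proof}

\begin{thm}\label{thm:cone}
Let $U$ be an open semialgebraic set of reduced forms not divisible by $z$, and let $K$ be a component of the set of regular forms in $U$. Assume that no oval shrinks to a point along a sequence of $K$ converging in $U$. Then $A(f)\subset T_f\overline K$ for every $f\in\overline K\cap U$.
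\end{thm}
\begin{proof}
For the singularities listed in Lemma \ref{lm:eq}(1), this follows from versality and Lemma \ref{lm:ade}. For the others, take a Whitney stratification of $U$ by equisingular families, compatible with $K$. We use descending induction on the dimension of the stratum $S$ of $f$.

By local triviality along $S$, there are $f_n\in K$ tending to $f$ in a normal slice. Put $s_n=\|f_n-f\|$. We may assume that $(f_n-f)/s_n\to w\notin T_fS$. By Lemma \ref{lm:eq}(1), the vectors $a\notin T_fS+\R w$ are dense in $A(f)$. Fix such an $a$ and a number $R>0$, and put
\[\delta_n(\tau)=\operatorname{dist}(f_n+\tau s_na,\overline K),\qquad 0\le\tau\le R .\]
The segment $[w,w+Ra]$ misses $T_fS$. Hence there is $\kappa>0$ such that, for $n$ large and $\delta_n(\tau)\le\kappa s_n$, a nearest point $f'\in\overline K$ lies outside $S$. Its stratum has larger dimension, so $A(f')\subset T_{f'}\overline K$.

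By Lemma \ref{lm:lsc}, $A(f')$ contains a vector $a+o(1)$. So the lower right derivative of $\delta_n$ is at most $o(s_n)$, uniformly, as long as $\delta_n\le\kappa s_n$. Since $\delta_n(0)=0$, we get $\delta_n(R)=o(s_n)$. Thus $w+Ra\in T_f\overline K$. Divide by $R$ and let $R\to\infty$. As the cone is closed, it contains $A(f)$.
\end{proof}

\section{Splittings}\label{s2}

\begin{df}
An \emph{arc form} is a regular form $f\in V_d$ such that $f|_L$ has $d$ distinct real roots and every component of the real curve meets $L$. We denote the set of arc forms by $\A_d$.

A \emph{splitting} in a component $K$ of $\A_d$ is a pair $(r,g)$, where $r$ is a binary form of degree $d$ and $g\in\A_{d-1}$, such that $r$ and $g|_L$ are coprime and $tr+zg\in K$ for all small $t>0$.
\end{df}

\begin{prop}\label{prop:split}
For $d\ge2$, every component $K$ of $\A_d$ contains a splitting.
\end{prop}

The proof occupies this section. Choose a generic $r$ among the restrictions to $L$ of the forms of $K$. Put
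\[Z=\{f\in\overline K: f|_L=tr\text{ for some }t>0\},\qquad X=\{g\in V_{d-1}: zg\in\overline Z,\ g|_L\ne0\}.\]
By Hardt's triviality theorem, $Z\cap K$ is dense in $Z$. By Theorem \ref{thm:cone}, $Z$ is movable. It is invariant under positive scalars and under $z\mapsto\lambda z$, $\lambda>0$. We write $k=g|_L$, and denote by $X_L$ the set of these restrictions for $g\in X$. Letting $\lambda\to0$, we see that a non-zero $k$ lies in $X_L$ exactly when $zk\in\overline Z$. So $X_L$ is closed among non-zero forms.

\subsection{Residual curves}

\begin{lm}
The set $X$ is not empty.
\end{lm}
\begin{proof}
Letting $\lambda\to\infty$, we find non-zero multiples of $z$ in $\overline Z$. Choose one, $f_0=z^jg$ with $g|_L\ne0$ and $j\ge1$ minimal. Suppose that $j\geq2$.

Some root of $r$ is not a root of $g|_L$, and $r\cdot g|_L$ changes sign there. So we can choose a generic line $M$ such that, if $j$ is even, $rg<0$ at $M\cap L$. Consider the forms $f\in Z$ in a small closed ball around $f_0$. They have $j$ small roots $z_1,\dots,z_j$ on $M$, with product of order $t$. By the choice of $M$, at least one of these roots is real.

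By minimality, every limit of such forms with $t\to0$ is divisible by $z^j$. Write $f=\sum z^if^{(i)}(x,y)$ and $\lambda=\max_{i<j}\|f^{(i)}\|^{1/(j-i)}$. Then $\lambda^j=O(t)$. Otherwise $\lambda^{-j}f(x,y,\lambda z)$ would have a limit divisible by $z$ but not by $z^j$. Hence $z_1,\dots,z_j$ all have order exactly $t^{1/j}$, uniformly in the ball.

Take $f_n\to f_0$ in $Z$, transversal to $M$. Let $z_1$ be a real root of least modulus. Multiply it by $e^{-(j-1)\tau}$, multiply $z_2,\dots,z_j$ by $e^\tau$, and fix the other roots. The roots remain distinct. By the second part of Lemma \ref{lm:lift}, for any fixed $\tau$ this motion changes $f_n$ by $o(1)$ and preserves $t$. For $\tau$ large this contradicts the estimate on $z_2$.
\end{proof}

\begin{lm}\label{lm:tan}
Let $g\in X$ be reduced.
\begin{enumerate}
\item Let $\eta\in A(g)$. If $\sigma_\eta/z$ has at most simple poles, none of them over a root of $r$, then $\eta\in T_gX$.
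\item If a root $u$ of $r$ is a multiple root of $k$, then the sum of the roots near $u$ can be increased by an arbitrarily small change of $g$ in $X$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $f_n\in Z$ tend to $zg$, and let $E$ be as in Section \ref{ss:lim}. It has one component $E_L$ over $L$. Call a branch of $g$ at $\xi\in L$ \emph{attached} if its connected component in $\nu^{-1}(\xi)$ meets $E_L$.

If such a connected component misses $E_L$, the nearby piece of $f_n$ meets $L$ as many times as the corresponding branches of $g$ do, by the argument principle. But $f_n|_L$ is a multiple of $r$. So all branches are attached, except possibly one transversal branch at each root of $r$.

Let $\sigma$ be a meromorphic section of $\omega(2H)$ on the normalization of $g$, with at most simple poles, all at attached branches. It extends to a section of $\omega_E(2H)$. Indeed, we take opposite residues on the connected subcurve formed by $E_L$ and the adjacent contracted curves, and zero on the other contracted curves.

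In case (1), take $\sigma=\sigma_\eta/z$. Then $\eta$ is a limit of elements of $B(f_n)$. The ambiguity by a multiple of $g$ is removed by a section supported on $E_L$.

In case (2), some branch at $u$ is attached. Take $\sigma$ with a pole at this branch only. By \eqref{eq:lag} we get a limit $\eta$ with $\eta|_L=k\cdot(c-1/(x-u))$, which increases the sum of the roots at unit rate.

Let $\pi$ be the identity in case (1), and the differential of that sum in case (2). Put $v=\pi(\eta)$ and fix $\varepsilon>0$. The sequence $f_n$ was arbitrary. So there is a constant $C$ such that every $f\in Z$ near $zg$ has some $\eta'\in B(f)$ with $\|\eta'\|<C$ and $\|\pi(\eta')-v\|<\varepsilon$. For $\tau_0$ small, consider the compact set of pairs $(\tau,h)$ with
\[0\le\tau\le\tau_0,\qquad f_n+zh\in Z,\qquad\|h\|\le C\tau,\qquad\|\pi(h)-\tau v\|\le\varepsilon\tau .\]
Since $z\eta'$ is tangent to the fiber of $Z$, the maximum of $\tau$ on this set is $\tau_0$. As $n\to\infty$ we obtain $g+h\in X$ satisfying the same inequalities with $\tau=\tau_0$. Both claims follow.
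\end{proof}

In particular $zB(g)\subset T_gX$, so the set $X^\circ$ of reduced forms of $X$ is movable. Lemma \ref{lm:red} applied to $Z$ shows that $X^\circ$ is dense in $X$. Applied to $X^\circ$, it shows that every $k\in X_L$ is the restriction of a form of $X^\circ$.

\begin{lm}\label{lm:move}
Let $\xi$ be a root of $k\in X_L$. Move $\xi$ with its multiplicity, along the real line if $\xi$ is real and together with $\bar\xi$ otherwise. Keep the other roots fixed. If the path avoids the other roots of $k$ and all roots of $r$, except possibly at its end, then $k$ stays in $X_L$.
\end{lm}
\begin{proof}
Translation of all the roots near $\xi$ and $\bar\xi$ is a smooth vector field on a neighborhood of $k$. At each point of $X_L$ it is the restriction of some $\eta$ as in Lemma \ref{lm:tan}(1), since the residues of $\sigma_\eta/z$ can be prescribed freely. By Nagumo's theorem and uniqueness of trajectories, this field preserves $X_L$. We conclude because $X_L$ is closed.
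\end{proof}

\subsection{Local models}

\begin{lm}\label{lm:mod}
Let $g$ be reduced, with $k\ne0$ and with no real singular points other than nodes. At each real root of $k$, of multiplicity $w$, assume that either $r\neq0$ and $g$ is smooth, or $r=0$ and $w\le2$. For $(t,\tilde g)$ near $(0,g)$, the curve $tr+z\tilde g$ is given near each real singular point of $zg$ by one of the models
\begin{align*}
\mathrm{(M0)}\quad&x^2\pm z^2+c&&\text{outside }L,\\
\mathrm{(M1)}\quad&\pm t+z(z+P(x))&&P=x^w+p_{w-2}x^{w-2}+\dots+p_0,\\
\mathrm{(M2)}\quad&tx+z(x+c),\\
\mathrm{(M3)}\quad&tx+z(x^2+bx+q(z))&&q=c\pm z\ \text{ or }\ q=c+az\pm z^2 .
\end{align*}
In the last three, $L$ is still $\{z=0\}$. The number $t$, the parameters of all the models, and the coefficients of the non-real factors of $\tilde g|_L$ are part of a coordinate system.
\end{lm}
\begin{proof}
At a point of $L$, normalize $r$ to $\pm1$ or to $x$. Consider the changes of coordinates and multiplications by units that preserve the shape $tr+zG$. At $t=0$ their infinitesimal action changes $G$ by the ideal $(zG,\,G_x,\,G+zG_z)$ if $r=\pm1$, and by the ideal $(G-xG_x,\,zG_x,\,G+zG_z)$ if $r=x$.

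In our cases these ideals are $(z,x^{w-1})$, $(z,x)$, $(z,x^2)$ and $(z,x)^2$. The usual proof of finite determinacy and versality, by the preparation theorem \cite{AGV}, gives the models. The parameters are independent because $\tilde g|_L$ is arbitrary and the nodes of $g$ impose independent conditions on $V_{d-2}$.
\end{proof}

Each model is weighted homogeneous with positive weights. So a local component of the set of regular forms $tr+z\tilde g$, $t>0$, amounts to the choice of a component in each model. Any path in a model can be scaled into a given neighborhood of the origin.

\begin{lm}\label{lm:M1}
For $w\ge3$, the closure of each component of \textup{(M1)} contains points with $t=0$ and $P\ne x^w$.
\end{lm}
\begin{proof}
With the sign $-$ the curve is always regular. With the sign $+$ it is regular unless $P=\pm2\sqrt t$ at a real critical point. Let $I=[-2\sqrt t,2\sqrt t]$, and take $P$ generic in the component.

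If all critical values of $P$ lie in $I$, rescale $P$ to $x^w$, keeping $t$ fixed. Then deform it to $x^w+x$ for $w$ odd, or to $x^w+x^2$ for $w$ even, and let $t\to0$.

Otherwise contract $I$ to $0$ by an isotopy of $\C$ that commutes with conjugation and fixes the critical values outside $I$. The polynomial follows this isotopy, by the Riemann existence theorem. It stays bounded because its critical values do. A limit has a non-zero critical value.
\end{proof}

\begin{lm}\label{lm:M3}
Put $\Lambda=b^2-4q(z)$. Each component of \textup{(M3)} contains, for all small $t$, a point with fixed other parameters such that $b^2>4c\ne0$ and $\Lambda$ has simple roots. If this holds with $\Lambda$ having no real root, it also holds with $c<0$.
\end{lm}
\begin{proof}
The curve is regular exactly when its discriminant in $x$,
\[\Delta=t^2+2tbz+z^2\Lambda(z),\]
has no multiple real root. This is an arbitrary polynomial of degree $n\in\{3,4\}$ with a given leading coefficient and $\Delta(0)>0$. So a component is determined by the numbers of positive and negative roots of $\Delta$.

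Choose any $\Lambda$ with simple roots and $\Lambda(0)=b^2-4c>0$; then $b$ is still free. For $t$ small, $\Delta$ has roots near those of $\Lambda$, and two small roots. These are non-real if $c<0$, and both have the sign of $-b$ if $c>0$. So every component with at most $n-2$ real roots is obtained with $c<0$. In the other components two roots have the same sign, and we take $c>0$.
\end{proof}

\subsection{Separation of the roots}

\begin{lm}\label{lm:dense}
The forms whose real roots have multiplicity at most $2$ and whose non-real roots are simple are dense in $X_L$.
\end{lm}
\begin{proof}
Let $g$ be a general point of $X^\circ$. Near $g$, the multiplicities of the roots of $k$ are constant on $X$. By Lemma \ref{lm:tan}(2) we may assume that no multiple root is a root of $r$.

At a point of $L$ where $r\ne0$, Lemma \ref{lm:tan}(1) gives tangent vectors with independent residues on the different branches. By \eqref{eq:velL} there is only one branch. Together with Lemma \ref{lm:eq}(2), this shows that Lemma \ref{lm:mod} applies, and one of the local components lies in $K$.

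A multiple non-real root could be split freely. A real root of multiplicity at least $3$ could be split by Lemma \ref{lm:M1}. So there are no such roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $u_1,\dots,u_d$ be the roots of $r$ in cyclic order. By Lemma \ref{lm:move}, some $k\in X_L$ has all its $d-1$ roots among the $u_i$.

Suppose that $u_i$ has multiplicity at least $3$. Apply Lemma \ref{lm:tan}(2) and then Lemma \ref{lm:dense}. Near $u_i$ we obtain either a simple non-real pair, or only real roots, the largest of which is greater than $u_i$ and at most double. By Lemma \ref{lm:move} we can carry this pair or this root to $u_{i+1}$, and return all other roots to their places. Thus some, but not all, of the roots at $u_i$ pass to $u_{i+1}$.

This process stops. Otherwise every $u_i$ would eventually receive a root and keep one, whereas there are only $d-1$ roots. So we may assume that all multiplicities are at most $2$.

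Let $g$ be a general point of the fiber $X^\circ_k$. By Lemma \ref{lm:eq}(2), Lemma \ref{lm:mod} applies with the models (M0), (M2) and (M3). Choose a local component lying in $K$. Fix $c\neq0$ in (M0) and (M2), fix the parameters of Lemma \ref{lm:M3} in (M3), and let $t\to0$. We get a regular $g'$ with $d-1$ distinct real roots on $L$, none of them a root of $r$, such that $tr+zg'\in K$ for small $t$. An oval of $g'$ disjoint from $L$ would persist, so $g'\in\A_{d-1}$.
\end{proof}

\section{Arc curves in $\R^2$}\label{s3}

In the affine plane $z=1$, an arc form of degree $d$ defines $d$ disjoint arcs with $2d$ \emph{ends}. The ends divide the circle of directions into $2d$ \emph{sectors}. A \emph{marked arc curve} is an arc form up to scalars with a chosen first end. Numbering the ends counterclockwise, we obtain a non-crossing matching of $\{1,\dots,2d\}$. A \emph{cap} is an arc joining the two ends of a sector; we use the same letter for the cap and its sector. For $d\ge2$ there are at least two caps.

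\subsection{Topology of a splitting}

In polar coordinates $(\rho,\theta)$, the curve $tr+g=0$ is close to $g=0$ on compact sets, and close to $\rho=-k(\theta)/(tr(\theta))$ far away. So each maximal arc of directions where $kr<0$ carries one distant strand.

The roots of $r$ cut the real line $L$ into $d$ \emph{intervals}, each corresponding to two opposite sectors. An interval containing no root of $k$ gives a cap in one of its sectors. Two consecutive roots of $k$ in one interval give a \emph{petal}, that is, a strand joining two adjacent ends of $g$. Every other strand prolongs an end of $g$. A deformation of $(r,g)$ preserving the cyclic order of the roots gives a deformation of arc forms.

A splitting is \emph{simple at $\alpha$} if no interval contains two roots of $k$ and the unique empty interval gives the cap $\alpha$. Its matching is then that of $g$ with $\alpha$ inserted.

\subsection{Classification}

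\begin{thm}\label{thm:arc}
Two marked arc curves of degree $d$ are joined by a path of marked arc curves if and only if they have the same matching. Every non-crossing matching occurs, with any prescribed $d$ points on $L$. Thus there are $\frac1{d+1}\binom{2d}{d}$ classes.
\end{thm}
\begin{proof}
Iterated simple splittings give existence. We prove uniqueness by induction on $d$, the case $d=1$ being clear. Fix a matching $T$ and a cap $\alpha$. By induction, the marked curves $g$ with matching $T\setminus\alpha$ form a connected set. For each of them, the forms $r$ giving a splitting simple at $\alpha$ form a connected set too. So all these splittings lie in one class, which we call $F(\alpha)$.

\vskip5pt
\emph{Step 1: if an interval of a splitting contains at least two roots of $k$, one of them can be passed across either endpoint $u$.}

Let $\xi_1,\xi_2$ be the two roots of the interval nearest to $u$. The curve $g$ has a cap that does not lie over $(\xi_1,\xi_2)$. Otherwise both sectors over $(\xi_1,\xi_2)$ would have caps, and one of them would form an oval with the petal. By induction we may therefore take $g=\tau k+zh$, a splitting simple at such a cap. Then $h|_L$ has a root $\zeta$ between $\xi_1$ and $\xi_2$.

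The positions of all roots can be prescribed. Fix $\tau$ small and let $\xi_1,\zeta,\xi_2$ tend to $u$, with $\zeta$ in the middle. Near $u$, and to leading order, $g$ is the hyperbola $\tau(x^2-\varepsilon^2)+zx$. The limit $g_0$ has a node at $u$ and no other real singular point. Lemma \ref{lm:mod} applies to $g_0$, with the model (M3) at $u$.

Both branches of the hyperbola run from $z<0$ to $z>0$, so $\Lambda$ has no real root. By Lemma \ref{lm:M3}, the same class contains a splitting with $c<0$. Its two roots lie on opposite sides of $u$.

\vskip5pt
\emph{Step 2: every class is of the form $F(\alpha)$.}

Take a splitting given by Proposition \ref{prop:split}, and pass surplus roots around $L$ by Step 1. There are $d$ intervals and $d-1$ roots, so we reach a simple splitting.

\vskip5pt
\emph{Step 3: $F(\alpha)=F(\beta)$ for any two caps of $T$.}

Suppose first that the sectors $\alpha,\beta$ are not opposite. The shorter arc of directions between them contains another sector. Put two roots of $k$ in its interval, none in the intervals of $\alpha$ and $\beta$, and one in each other interval. Then $kr$ has the same sign on $\alpha$ and $\beta$, and we take it negative. The distant strands form the caps $\alpha,\beta$ and one petal.

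Let the petal join the ends $p,p+1$ of $g$. Draw $T\setminus\{\alpha,\beta\}$ on the remaining ends. Transfer to $p$ the arc ending at $p+2$, and join $p+1$ to $p+2$. For $g$ with this matching, the splitting has no oval and has matching $T$. By Step 1 we can pass the surplus root along the shorter arc into the interval of $\beta$, or into that of $\alpha$. So this splitting lies in both $F(\alpha)$ and $F(\beta)$.

If $\alpha,\beta$ are opposite and there is a third cap, compare both with it. If there is no third cap, all $d$ arcs separate $\alpha$ from $\beta$. Then every real line through a point $e\in L$ of their interval meets the curve in $d$ distinct real points. By Nuij's theorem \cite{Nuij}, the curves with this property for a given $e$ form a connected set. They are all arc curves, and a direction towards $e$ marks them.
\end{proof}

\begin{lm}\label{lm:vis}
Prescribe the asymptotic directions and the matching of an arc curve. Choose a direction $\theta$ in a sector, and an arc $\gamma$ bounding the region that contains this sector. The curve can be chosen so that some ray of direction $\theta$ leaves $\gamma$ transversally and does not meet the curve again.
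\end{lm}
\begin{proof}
This is clear for $d=1$. For $d\ge2$ choose a cap $\beta\neq\gamma$. Its sector does not contain $\theta$, since the region cut off by $\beta$ is bounded by $\beta$ alone.

Take a splitting simple at $\beta$ with $k(\theta)r(\theta)>0$. This inequality is automatic if $\theta$ lies in the sector opposite to $\beta$. Otherwise we obtain it by placing the root of $k$ on the proper side of $\theta$. No distant strand crosses the direction $\theta$, so it suffices to apply the induction hypothesis to $g$.
\end{proof}

\section{Curves in $\RPP$}\label{s4}

\subsection{Curves whose ovals meet a line}

\begin{lm}\label{lm:real}
A regular form with non-empty real point set, all of whose ovals meet $L$, is rigidly isotopic to an arc form.
\end{lm}
\begin{proof}
Perturb the form so that each multiple real root on $L$ splits into simple real roots. Among the rigidly isotopic forms that are transversal to $L$ and have all their ovals meeting $L$, choose one with the largest number $\mu$ of real roots on $L$. Then $\mu\ge1$. Suppose that $\mu<d$.

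Let $U$ be the set of forms with simple roots on $L$, and $K$ the component of our form among the regular forms in $U$. Theorem \ref{thm:cone} applies. Consider the restrictions to $L$ of the forms of $\overline K\cap U$. This set is open, because $A(f)$ restricts onto the forms on $L$. It is closed among forms with simple roots, because by rescaling $z$ it consists of the binary forms lying in $\overline K$.

So we can bring a pair of conjugate roots to a real root $u$. By Lemma \ref{lm:red}, $\overline K$ contains a reduced form whose restriction $r_0$ has a triple root at $u$ and otherwise simple roots. In a small ball around this form, take a component $K'$ of the regular forms that meets $K$ and has the center in its closure.

No form of $K'$ has three real roots near $u$. Otherwise a generic path in $K'$ starting in $K$ would first leave $U$ through a simple tangency creating two real roots. Just after that moment every oval would still meet $L$, against the choice of $\mu$. Hence $K'\subset K$, and Theorem \ref{thm:cone} applies to $K'$.

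Take a general point $f$ of the fiber of $\overline{K'}$ over $r_0$. By Lemma \ref{lm:eq}(2), it has only nodes outside $u$, and $u$ is a smooth point, a node or a point $D_4$.

If all branches at $u$ are real, some line close to $L$ meets $f$ transversally in three real points near $u$. The same holds for nearby forms of $K'$. Otherwise $u$ is a point $D_4$ with one real branch, and $K'$ gives its unique chamber without ovals (Lemma \ref{lm:ade}). This chamber contains a smoothing of the real branch crossed by a small circle, which again meets a line close to $L$ in three real points. In both cases a small projective transformation takes that line to $L$, a contradiction.
\end{proof}

\begin{df}
A form is \emph{standard} if it is a product of non-singular real conics, possibly without real points, and of at most one line, with pairwise disjoint real point sets.
\end{df}

\begin{thm}\label{thm:main}
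Let $C$ be a non-singular curve of degree $d$ in $\RPP$, and assume that some real line meets every oval of $C$. Then $C$ is rigidly isotopic to a small perturbation of a standard form. Two such curves of degree $d$ are rigidly isotopic if and only if they have the same real scheme. The schemes that occur are those with at most $d/2$ ovals, together with a pseudoline if $d$ is odd.
\end{thm}
\begin{proof}
Positive forms make up a convex set, which settles the case of an empty real point set. Otherwise, by Lemma \ref{lm:real}, we may assume that $C$ is an arc curve, with $d\ge2$. Let $T$ be its matching and $\alpha$ a cap. We show that the class of $C$ contains a regular form $gQ$, where $Q$ is a conic and $g$ is an arc form of degree $d-2$ or a constant.

\vskip5pt
\emph{Case 1: the sector opposite to $\alpha$ has a cap.} Let $g$ realize $T$ without these two caps. Let $Q$ be a small circle centered at a point of the corresponding interval of $L$. Then $gQ$ is an arc form with matching $T$, and Theorem \ref{thm:arc} applies.

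\vskip5pt
\emph{Case 2: the two ends opposite to $\alpha$ belong to different arcs.} Delete $\alpha$ and join these two ends, so that their arcs become one arc $\gamma$. Let $g$ realize the new matching. By Lemma \ref{lm:vis} we may assume that a ray runs freely from a point $p\in\gamma$ into the sector where the two ends were.

Surround this ray, including its point on $L$, by a thin ellipse. It crosses $L$ twice, and crosses $g$ at two points near $p$. Smooth these two nodes so that $\gamma$ and the ellipse merge into one strand. The result is an arc curve with matching $T$, so it is rigidly isotopic to $C$ by Theorem \ref{thm:arc}.

Now shrink the ellipse along the ray to a small circle around $p$, keeping the two smoothings. The form becomes close to the product of $g$ and two conjugate lines through $p$. The only real singular point of this product is a point $D_4$ with one real branch, which $V_d$ deforms versally. By Lemma \ref{lm:ade}, our form lies in the same chamber as $gQ$, where $Q$ has no real points.

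\vskip5pt
By induction, $g$ can be deformed to a standard form. An empty conic, or a sufficiently small circle, can be carried along this deformation. This proves the first assertion.

In a standard form, the conic of an empty oval can be shrunk to a small circle. This circle can be carried along any deformation of the other factors, and moved anywhere in its region. By induction on the number of ovals, every bijection between the ovals of two standard forms of degree $d$ that respects nesting is realized by a path of standard forms. This proves the second assertion.

Finally, B\'ezout's theorem bounds the number of ovals by $d/2$. Every scheme within this bound is realized by circles with collinear centers, empty conics and, for $d$ odd, a line.
\end{proof}

\begin{coro}\label{coro:two}
A non-singular curve in $\RPP$ with at most two empty ovals is determined up to rigid isotopy by its degree and its real scheme.
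\end{coro}
\begin{proof}
A line passing through the interior of each empty oval meets every oval.
\end{proof}

\subsection{Curves with three empty ovals}

Let $\Sigma$ be $\RPP$ without the three coordinate points, with a hyperbolic metric of finite area. Magee \cite[Theorem 2]{Mag} proved that the number of one-sided simple closed geodesics on $\Sigma$ of length at most $\ell$ is asymptotic to a positive multiple of $\ell^\beta$. Here $\beta$ is Baragar's constant, and $2.430<\beta<2.477$.

\begin{thm}\label{thm:three}
Let $N_d$ be the number of rigid isotopy classes of non-singular curves of degree $d$ whose real scheme is a pseudoline and three unnested ovals. There is $c>0$ such that $\sum_{d\le D}N_d\ge cD^\beta$ for all large $D$. In particular, $N_d$ is unbounded.
\end{thm}
\begin{proof}
The coordinate lines cut $\Sigma$ into four triangles. Triangles $i$ and $j$ share one edge $e_{ij}$, and edges with complementary indices lie on the same line. Let $\gamma$ be a one-sided simple closed curve in minimal position with respect to the edges, and let $x_{ij}$ be the number of its points on $e_{ij}$.

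Some corner of a triangle is not cut off by $\gamma$, since otherwise $\gamma$ would contain a loop around a puncture. After renumbering, this means that $x_{14}=x_{12}+x_{13}$. Put
\[n=x_{14}+x_{23}=x_{12}+x_{13}+x_{23}.\]
The edges $e_{12},e_{13},e_{23}$ and the punctures form a closed curve. It meets exactly once every line through a point $o$ of the fourth triangle. Cutting along it turns $\gamma$ into a non-crossing matching of $2n$ directions at $o$. Realize this matching by an arc form of degree $n$, and contract the affine plane towards $o$. We obtain a regular curve of degree $n$ isotopic to $\gamma$ in $\Sigma$.

Multiply it by the quartic
\[x^2y^2+y^2z^2+z^2x^2-\varepsilon(x^2+y^2+z^2)^2,\]
which has three small ovals around the punctures. After a perturbation we get a non-singular curve $C_\gamma$ of degree $n+4$ with the required scheme.

During a rigid isotopy of $C_\gamma$, carry a point inside each oval. As long as the three points are not collinear, a path of projective transformations returns them to the coordinate points, and the pseudoline remains isotopic to $\gamma$. The line containing $e_{14}$ and $e_{23}$ then meets the pseudoline at least $n$ times, and two of the ovals at least twice each. By B\'ezout's theorem it cannot meet the third oval. So the three points never become collinear.

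The group of projective transformations permuting the coordinate points has $24$ components. Hence at most $24$ isotopy classes $\gamma$ give the same rigid isotopy class. Simple closed geodesics stay in a fixed compact part of $\Sigma$, so $n$ is at most a constant times the length of the geodesic isotopic to $\gamma$. Magee's theorem completes the proof.
\end{proof}

The full classification of curves with three empty ovals remains open.

\end{document}
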